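\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{div}

\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cf}{\widetilde{f}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\cD}{\widetilde{D}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cL}{\widetilde{L}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cmE}{\widetilde{\mathcal{E}}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\kD}{\mathfrak{D}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
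\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Residues and curved Ovsienko--Redou operators]{A residue proof of the formal self-adjointness of the curved Ovsienko--Redou operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Case and Yan that the curved Ovsienko--Redou operators and their linear analogues are formally self-adjoint.
 Each Dirichlet form is a residue in the ambient space, and integration by parts inside the residue makes its symmetry visible.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Graham, Jenne, Mason, and Sparling~\cite{GJMS} obtained conformally invariant powers of the Laplacian by restricting powers of the Laplacian $\cDelta$ of the Fefferman--Graham ambient space~\cite{FG12} to a null cone.
These GJMS operators are formally self-adjoint, but the known proofs do not simply pass this property down from $\cDelta$.
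They use Poincar\'e metrics~\cite{GZ,FG02} or Juhl's formulas~\cite{Juhl,FG13}.

Case, Lin, and Yuan~\cite{CLY} extended the GJMS construction in two directions.
We follow the normalizations of Case and Yan~\cite{CY}; the notation is explained in \cref{sec:bg}.
The \defn{curved Ovsienko--Redou operator} $D_{2k}$, whose flat model is due to Ovsienko and Redou~\cite{OR}, is induced by
\begin{align*}
 \cD_{2k}(\cu \otimes \cv) & := \sum_{r+s+t=k} a_{r,s,t} \cDelta^r\bigl( (\cDelta^s\cu)(\cDelta^t\cv) \bigr) , && \cu,\cv \in \cmE\bigl[-\tfrac{n-2k}{3}\bigr] , \\
 a_{r,s,t} & := \frac{k!}{r!s!t!}\frac{\Gamma(\mu-r)\Gamma(\mu-s)\Gamma(\mu-t)}{\Gamma(\mu-k)\Gamma(\mu)^2} , && \mu = \tfrac{n+4k}{6} .
\end{align*}
When $n=2k$, the coefficients are understood as limits as $\mu \to k$.
Next, let $\mI$ be a scalar Weyl invariant of weight $-2\ell$, obtained by restricting the ambient curvature invariant $\cI \in \cmE[-2\ell]$.
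The linear operator $D_{2k,\mI}$ is induced by
\begin{align*}
 \cD_{2k,\cI}(\cu) & := \sum_{r+s=k} b_{r,s}\cDelta^r\bigl( \cI \cDelta^s\cu \bigr) , && \cu \in \cmE\bigl[-\tfrac{n-2k-2\ell}{2}\bigr] , \\
 b_{r,s} & := \frac{k!}{r!s!}(\ell)_r(\ell)_s , && (\ell)_r := \ell(\ell+1)\dotsm(\ell+r-1) .
\end{align*}
When $\ell=0$ we replace $b_{r,s}$ by $\lim_{\ell\to0} b_{r,s}/\ell$, so that $D_{2k,1}$ is $2(k-1)!$ times the GJMS operator.

The following two results were conjectured by Case, Lin, and Yuan, who checked them for $k \leq 3$, and were first proved by Case and Yan~\cite[Theorems~1.1 and~1.2]{CY}.

\begin{theorem}
 \label{bilinear}
 Let $k$ be a positive integer, with $2k \leq n$ in case $n$ is even.
 On every Riemannian $n$-manifold, the operator $D_{2k} \colon \mE\bigl[-\frac{n-2k}{3}\bigr]^{\otimes 2} \to \mE\bigl[-\frac{2n+2k}{3}\bigr]$ is formally self-adjoint.
\end{theorem}

\begin{theorem}
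 \label{linear}
 Let $k$ be a positive integer and $\mI$ a scalar Weyl invariant of weight $-2\ell$.
 In case $n$ is even, suppose that $2k \leq n$ when $\ell=0$, and that $2k+2\ell \leq n+2$ when $\ell \geq 1$.
 On every Riemannian $n$-manifold, the operator $D_{2k,\mI} \colon \mE\bigl[-\frac{n-2k-2\ell}{2}\bigr] \to \mE\bigl[-\frac{n+2k+2\ell}{2}\bigr]$ is formally self-adjoint.
\end{theorem}

We know of two earlier proofs.
Case and Yan restrict the ambient operators to a Poincar\'e space, re-expand them in products of shifted Laplacians until the coefficients become symmetric, and compare the logarithmic terms of cut-off integrals.
Chern and Yan~\cite{ChY} derive Juhl-type formulas by means of hypergeometric identities.
Case and Cieslak~\cite[Section~1]{CC} asked for a simple explanation of the cancellations in these two arguments.

Our proof stays in the ambient space and uses the coefficients as they are given.
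The idea is to \emph{divide} by the defining function $Q$ of the cone.
An integral over $M$ is the residue of a function with a simple pole along $Q=0$.
The ambient Laplacian can be integrated by parts inside such a residue, because a derivative has no residue.
If the arguments of the Dirichlet form are written as $QU$ and $QV$, then one use of the commutator $[\cDelta^s,Q]$ gives a formula, Equation~\eqref{eqn:symmetric} below, which is symmetric in $U$ and $V$.
This formula also shows that the operators do not depend on how their arguments are extended off the cone, so that fact needs no separate proof.

Several ingredients have precedents.
The commutator identity is from~\cite{GJMS}, and the reduction of $D_{2k}$ to linear operators by freezing one argument is from~\cite{CLY,CY}.
Our residue takes the place of the logarithmic coefficient in~\cite{FG02,CY}.
Gover and Waldron~\cite{GW} compute volume anomalies by integrating a formally self-adjoint operator by parts against delta functions of a defining density.
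In the flat case, Beckmann and Clerc~\cite{BC} obtain covariant bidifferential operators from residues, taken in a spectral parameter, of invariant trilinear forms.

The rest of the paper has three sections.

\Cref{sec:bg} fixes notation and proves the commutator identity.

\Cref{sec:residue} defines the residue and proves the integration by parts formula.

\Cref{sec:fsa} proves \cref{bilinear,linear}.
A closing remark applies the method to the tridifferential operators of Case and Cieslak.

\section{Ambient spaces}
\label{sec:bg}

Let $(M^n,g)$ be a Riemannian manifold.
Our statements concern compactly supported functions, so we may replace $M$ by a relatively compact open subset.
Fefferman and Graham~\cite[Theorem~2.9]{FG12} showed that the ambient space can then be taken in the form
\begin{equation}
 \label{eqn:ambient}
 \cmG = \bR_+ \times M \times (-\varepsilon,\varepsilon) , \qquad \cg = 2\rho \, d\tau^2 + 2\tau \, d\tau \, d\rho + \tau^2 g_\rho ,
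\end{equation}
where $(\tau,x,\rho)$ are the coordinates on $\cmG$ and $g_\rho$ is a smooth family of metrics on $M$ with $g_0=g$.
Identify $M$ with $\{\tau=1,\rho=0\}$.
Let $\cmE[w]$ be the space of functions $\tau^w h(x,\rho)$ with $h$ smooth; these are said to have \defn{weight} $w$.
The metric $g$ identifies the space $\mE[w]$ of conformal densities with $C^\infty(M)$, and $\cu \in \cmE[w]$ \defn{extends} $u \in \mE[w]$ if $\cu|_M=u$.

The operators of \cref{sec:intro} are defined by
\begin{equation*}
 D_{2k}(u \otimes v) := \cD_{2k}(\cu \otimes \cv)|_M , \qquad D_{2k,\mI}(u) := \cD_{2k,\cI}(\cu)|_M
\end{equation*}
for extensions $\cu,\cv$ of $u,v$.
An operator $D$ with $j$ arguments is \defn{formally self-adjoint} if its Dirichlet form
\begin{equation*}
 \kD(u_0,\dotsc,u_j) := \int_M u_0 \, D(u_1 \otimes \dotsm \otimes u_j) \dvol_g
\end{equation*}
is invariant under all permutations of $u_0,\dotsc,u_j \in C_0^\infty(M)$.

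The bounds on $k$ in even dimensions belong to the definition of the operators: they make the result independent of the choice of ambient metric~\cite{CLY,CY}.
We do not use this independence, since we prove the symmetry of $\kD$ for \emph{every} smooth family $g_\rho$.

Define $\theta(x,\rho)$ by $\dvol_{g_\rho} = \theta \dvol_g$.
The volume element of $\cg$ is $\tau^{n+1}\theta \, d\tau \dvol_g d\rho$.
Hence, for a function $F$ and a vector field $X = X^0\partial_\tau + Y + X^\infty\partial_\rho$ with $Y$ tangent to $M$, the ambient gradient and divergence are
\begin{align}
 \label{eqn:grad} \cnabla F & = \tau^{-1}(\partial_\rho F)\partial_\tau + \tau^{-2}\nabla_{g_\rho}F + \bigl( \tau^{-1}\partial_\tau F - 2\rho\tau^{-2}\partial_\rho F \bigr)\partial_\rho , \\
 \label{eqn:div} \Div_{\cg} X & = \tau^{-n-1}\partial_\tau(\tau^{n+1}X^0) + \Div_{g_\rho} Y + \theta^{-1}\partial_\rho(\theta X^\infty) .
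\end{align}
We set $\cDelta := \Div_{\cg}\cnabla$ and $Q := 2\rho\tau^2 \in \cmE[2]$.

We also allow poles along $\rho=0$.
Let $\cmE_\ast[w]$ be the space of functions on $\{\rho\neq0\}$ of the form $\tau^w\rho^{-N}h(x,\rho)$, with $h$ smooth across $\rho=0$ and $N \geq 0$ an integer.
Weights add under multiplication, and $\cDelta$ maps $\cmE_\ast[w]$ to $\cmE_\ast[w-2]$.
The next identity is~\cite[Equation~(1.8)]{GJMS}; we include its short proof.

\begin{lemma}
 \label{commutator}
 Let $V \in \cmE_\ast[w-2]$ and set $\mu := \frac{n}{2}+w$.
 For every integer $s \geq 1$,
 \begin{equation*}
  \cDelta^s(QV) = Q\cDelta^sV + 4s(\mu-s)\cDelta^{s-1}V .
 \end{equation*}
\end{lemma}

\begin{proof}
 Equations~\eqref{eqn:grad} and~\eqref{eqn:div} give $\cnabla Q = 2\tau\partial_\tau$ and $\cDelta Q = 2(n+2)$.
 Since $\cDelta^iV$ has weight $w-2-2i$, the product rule gives
 \begin{equation*}
  \cDelta(Q\cDelta^iV) = Q\cDelta^{i+1}V + 4(\mu-1-2i)\cDelta^iV .
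 \end{equation*}
 The lemma follows by induction, because $\sum_{i=0}^{s-1}(\mu-1-2i) = s(\mu-s)$.
\end{proof}

\section{Residues}
\label{sec:residue}

If $\phi(\rho) = \rho^{-N}h(\rho)$ with $h$ smooth, then the Taylor series of $h$ at $0$ determines a formal Laurent series for $\phi$.
Denote its coefficient of $\rho^{-1}$ by $\res\phi$.
This series can be differentiated term by term, so $\res \phi' = 0$.

Say that a function on $\cmG$ has \defn{compact support over $M$} if it vanishes whenever $x$ lies outside some compact subset of $M$.
The \defn{residue} of such a function $F \in \cmE_\ast[-n-2]$ is
\begin{equation*}
 \Res F := 2\res \int_M F(1,\cdot,\rho) \dvol_{g_\rho} .
\end{equation*}
Since $Q=2\rho$ at $\tau=1$, every smooth $H \in \cmE[-n]$ with compact support over $M$ satisfies
\begin{equation}
 \label{eqn:simple-pole}
 \int_M H|_M \dvol_g = \Res (Q^{-1}H) .
\end{equation}

\begin{lemma}
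 \label{parts}
 Let $r \geq 0$ be an integer, and let $A \in \cmE_\ast[a]$ and $B \in \cmE_\ast[b]$ with $a+b-2r=-n-2$.
 If $A$ or $B$ has compact support over $M$, then
 \begin{equation*}
  \Res (A\cDelta^rB) = \Res (B\cDelta^rA) .
 \end{equation*}
\end{lemma}

\begin{proof}
 By moving one Laplacian at a time, we may assume that $r=1$, so that $a+b=-n$.
 Then $A\cDelta B - B\cDelta A = \Div_{\cg}X$ for $X := A\cnabla B - B\cnabla A$.
 Consider the three terms of Equation~\eqref{eqn:div}.
 The first vanishes, because $X^0 = \tau^{-1}(A\partial_\rho B - B\partial_\rho A)$ has weight $-n-1$.
 The second integrates to zero over $(M,g_\rho)$.
 Thus, at $\tau=1$ and $\rho\neq0$,
 \begin{equation*}
  \int_M \bigl( A\cDelta B - B\cDelta A \bigr) \dvol_{g_\rho} = \frac{d}{d\rho}\int_M X^\infty \dvol_{g_\rho} .
 \end{equation*}
 The last integral has a pole of finite order at $\rho=0$, so its derivative has no residue.
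\end{proof}

\section{Formal self-adjointness}
\label{sec:fsa}

Both theorems are instances of one statement about linear operators.

\begin{proposition}
 \label{key}
 Fix an integer $m \geq 0$, a weight $w \in \bR$, and $\cf \in \cmE[2m-n-2w]$.
 Set $\mu := \frac{n}{2}+w$.
 Suppose that the real numbers $c_{r,s}$, $r+s=m$, and
 \begin{equation*}
  d_{r,s} := (s+1)(\mu-s-1)c_{r,s+1} , \qquad r+s=m-1 ,
 \end{equation*}
 satisfy $c_{r,s}=c_{s,r}$ and $d_{r,s}=d_{s,r}$.
 Set $\cD\cv := \sum_{r+s=m} c_{r,s}\cDelta^r(\cf\cDelta^s\cv)$.
 Then
 \begin{equation}
  \label{eqn:fsa}
  \int_M (\cu\cD\cv)|_M \dvol_g = \int_M (\cv\cD\cu)|_M \dvol_g
 \end{equation}
 whenever $\cu,\cv \in \cmE[w]$ and one of them has compact support over $M$.
 In particular, $(\cD\cv)|_M$ depends on $\cv$ only through $\cv|_M$.
\end{proposition}

\begin{proof}
 Set $U := Q^{-1}\cu$ and $V := Q^{-1}\cv$, which lie in $\cmE_\ast[w-2]$.
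 Note that $\cu\cD\cv \in \cmE[-n]$.
 Applying Equation~\eqref{eqn:simple-pole}, then \cref{parts}, and then \cref{commutator}, we find that
 \begin{equation}
  \label{eqn:symmetric}
  \begin{split}
   \int_M (\cu\cD\cv)|_M \dvol_g & = \sum_{r+s=m} c_{r,s}\Res\Bigl( U \, \cDelta^r\bigl(\cf\cDelta^s(QV)\bigr) \Bigr) \\
   & = \sum_{r+s=m} c_{r,s}\Res\Bigl( \cf \, (\cDelta^rU) \, \cDelta^s(QV) \Bigr) \\
   & = \sum_{r+s=m} c_{r,s}\Res\Bigl( Q\cf \, (\cDelta^rU)(\cDelta^sV) \Bigr) \\
   & \qquad + 4\sum_{r+s=m-1} d_{r,s}\Res\Bigl( \cf \, (\cDelta^rU)(\cDelta^sV) \Bigr) .
  \end{split}
 \end{equation}
 The last expression is symmetric in $U$ and $V$, which proves Equation~\eqref{eqn:fsa}.
 If $\cv|_M=0$, then the right side of Equation~\eqref{eqn:fsa} vanishes for every $\cu$ with compact support over $M$, and so $(\cD\cv)|_M=0$.
\end{proof}

It remains to inspect the coefficients.

\begin{proof}[Proof of \cref{bilinear}]
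 Set $w := -\frac{n-2k}{3}$, so that $\frac{n}{2}+w = \frac{n+4k}{6} = \mu$.
 Let $u_0,u_1,u_2 \in C_0^\infty(M)$ and $\cu_i := \tau^wu_i$.
 Fix $t \in \{0,\dotsc,k\}$ and take
 \begin{equation*}
  m := k-t , \qquad \cf := \cDelta^t\cu_2 , \qquad c_{r,s} := a_{r,s,t} .
 \end{equation*}
 The weight of $\cf$ is $w-2t = 2m-n-2w$.
 The $c_{r,s}$ are symmetric, and so are
 \begin{equation*}
  d_{r,s} = (s+1)(\mu-s-1)a_{r,s+1,t} = \frac{k!}{r!s!t!}\frac{\Gamma(\mu-r)\Gamma(\mu-s)\Gamma(\mu-t)}{\Gamma(\mu-k)\Gamma(\mu)^2} .
 \end{equation*}
 Both symmetries persist in the limit $\mu \to k$, which covers the case $n=2k$.
 Applying \cref{key} and summing over $t$ gives $\kD(u_0,u_1,u_2) = \kD(u_1,u_0,u_2)$.
 Moreover, $\kD(u_0,u_1,u_2) = \kD(u_0,u_2,u_1)$, because $a_{r,s,t}=a_{r,t,s}$.
 These two transpositions generate the symmetric group on three letters.
\end{proof}

\begin{proof}[Proof of \cref{linear}]
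 Take $m := k$, $w := k+\ell-\frac{n}{2}$, $\cf := \cI$, and $c_{r,s} := b_{r,s}$.
 The weight of $\cf$ is $-2\ell = 2m-n-2w$, and $\mu = k+\ell$.
 The $c_{r,s}$ are symmetric.
 If $r+s=k-1$, then $\mu-s-1=\ell+r$, and so
 \begin{equation*}
  d_{r,s} = (s+1)(\ell+r)b_{r,s+1} = \frac{k!}{r!s!}(\ell)_{r+1}(\ell)_{s+1}
 \end{equation*}
 is also symmetric.
 Both symmetries persist on dividing by $\ell$ and letting $\ell \to 0$, which covers the case $\ell=0$.
 Now apply \cref{key}.
\end{proof}

\begin{remark}
 The same device shows more generally that formal self-adjointness descends from the ambient space for operators which commute with $Q$.
 Let $\cL$ be a finite sum of compositions of $\cDelta$ and multiplications by smooth homogeneous functions, each composition mapping $\cmE[w]$ to $\cmE[-n-w]$.
 Suppose that $\cL$ is formally self-adjoint with respect to $\cg$ and that $\cL Q = Q\cL$ on $\cmE[w-2]$.
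 By locality, the latter identity also holds on $\cmE_\ast[w-2]$.
 The formal adjoint of $\cL$ is obtained by reversing each composition, so \cref{parts} gives
 \begin{equation*}
  \Res\bigl( Q^{-1}\cu\,\cL\cv \bigr) = \Res\bigl( \cu\,\cL(Q^{-1}\cv) \bigr) = \Res\bigl( Q^{-1}\cv\,\cL\cu \bigr)
 \end{equation*}
 for all $\cu,\cv \in \cmE[w]$ with compact support over $M$.
 Thus $\cL$ satisfies Equation~\eqref{eqn:fsa}.

 For $n>2k$, Case and Cieslak~\cite[Theorems~1.1 and~1.2]{CC} construct tridifferential operators on $\cmE\bigl[-\frac{n-2k}{4}\bigr]^{\otimes3}$ from $k$ ambient Laplacians and products.
 They prove that these commute with $Q$ in each argument and that their cyclic sums are formally self-adjoint with respect to $\cg$.
 They leave open whether the operators induced on $M$ by the cyclic sums are formally self-adjoint.
 Freezing any two arguments of a cyclic sum produces an operator $\cL$ as above.
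 Hence the Dirichlet form on $M$ is invariant under exchanging $u_0$ with each of $u_1,u_2,u_3$, and the induced operators are formally self-adjoint.
\end{remark}

\end{document}
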